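\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\Lc}{\mathcal{L}_{\mathrm{convex}}}
\newcommand{\Tc}{T_{\mathrm{convex}}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}

\begin{document}

\title[Approximation via chains of $T$-convex subrings]{Approximation by $o$-minimal sets via chains of $T$-convex subrings}
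\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yin's theorem that a definable set in a power-bounded $T$-convex valued field is approximated by a one-parameter family of $o$-minimal sets, with the same bound on the language of the family. A formula in $n$ variables is interpreted in $n+1$ nested $T$-convex subrings. An $n$-tuple can generate realizations of at most $n$ of their cuts, so compactness yields an $o$-minimal set between the intersection and the union of the interpretations, and this set is the required approximant. The argument needs neither cell decomposition in the valued field nor power-boundedness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a complete $o$-minimal theory $T \supseteq \RCF$ in a language $\LT$. After an extension by definitions, we may assume that $T$ is universally axiomatized and eliminates quantifiers. A \emph{$T$-convex subring} of a $T$-model $\cR$ is a proper convex subring $\OO$ that is closed under all continuous $\emptyset$-definable functions $\cR \to \cR$. The pairs $(\cR, \OO)$ are the models of a theory $\Tc$, whose language $\Lc$ has one additional unary predicate. Our proof uses only one result about this theory, due to van den Dries and Lewenberg.

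\begin{thm}[{\cite[(3.10), (3.13)]{DL}}]\label{qe}
The theory $\Tc$ is complete and eliminates quantifiers.
\end{thm}

Let $(\cS, \OO_\cS) \preccurlyeq (\cR, \OO)$ be models of $\Tc$, and let $A \sub \cR^n$, $n \geq 1$, be $\Lc$-definable over $\cS$. Following Yin \cite{Yin}, we call a set $P \sub \cR^n$ that is $\LT$-definable over $\cR$ an \emph{approximant} of $A$ if, for every $B \sub \cR^n$ that is $\LT$-definable over $\cS$,
\begin{equation}\label{approx}
B \sub A \implies B \sub P \qquad \text{and} \qquad A \sub B \implies P \sub B.
\end{equation}
Taking for $B$ the points of $\cS^n$ and their complements, we see that $P$ and $A$ then have the same trace on $\cS$. Equality of traces alone is easy to arrange: in a quantifier-free definition of $A$, replace $\OO$ by $[-t,t]$, where $\OO_\cS < t \in \OO$. This does not give \eqref{approx}. For instance, it turns the formula $x \in \OO \wedge x^2 \notin \OO$, which defines the empty set, into one that defines a nonempty set.

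The main theorem of \cite{Yin}, which was motivated by the search for a homology theory of definable sets, produces approximants from a sequence $T = T_0 \sub T_1 \sub \ldots$ of power-bounded theories with ever faster growing functions. It says that $A$ has a \emph{$T_{n-1}$-approximation}, a one-parameter family definable in the language of $T_{n-1}$ whose fibers over sufficiently small positive units are approximants of $A$. The precise statement is Theorem~\ref{main} below. The proof in \cite{Yin}, the only one known to us, rests on the valuation property of power-bounded theories. It decomposes $A$ into cells of a special form, straightens each cell into a box, approximates the boxes, and then reparametrizes these approximations along a binary tree so that they fit together.

We shall instead deduce the theorem from the following statement, in which $T$ need not be power-bounded. Write $\gen{t}$ for the $\LT$-definable closure of $t$.

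\begin{thm}\label{scale}
Suppose that $t_0, \ldots, t_{n-1} \in \OO$ satisfy
\[
\OO_\cS < t_0 \qquad \text{and} \qquad \gen{t_{i-1}} < t_i \quad \text{for } 0 < i < n.
\]
If $A \sub \cR^n$ is $\Lc$-definable over a finite tuple $p$ from $\cS$, then $A$ has an approximant that is $\LT$-definable over $p, t_0, \ldots, t_{n-1}$.
\end{thm}

The idea is to keep the formula that defines $A$ and to vary the valuation ring. The elements $t_i$ separate $n+1$ different $T$-convex subrings $V_0 \sub \ldots \sub V_n = \OO$, all with trace $\OO_\cS$ on $\cS$. Let $A_i$ be the set that the formula defines in $(\cR, V_i)$. By Theorem~\ref{qe}, each $A_i$ satisfies \eqref{approx} in place of $P$, and hence so does any $P$ with
\begin{equation}\label{sandwich}
A_0 \cap \ldots \cap A_n \sub P \sub A_0 \cup \ldots \cup A_n.
\end{equation}
Take for example $A = \MM \times \OO$, where $\MM$ is the maximal ideal of $\OO$; this is the test case in the introduction of \cite{Yin}. The box $[-1/t_1, 1/t_1] \times [-t_0, t_0]$ contains $A_0 \cap A_1 \cap A_2 = \MM \times V_0$ and is contained in $A_1$, so it is an approximant. In general, an $\LT$-definable solution of \eqref{sandwich} exists because there are more rings than coordinates.

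Several ingredients have precedents. An approximant is an honest definition of $A \cap \cS^n$, in the sense of Chernikov and Simon \cite{CS}, whose complement is an honest definition of $\cS^n \mi A$. Their general existence theorem does not prescribe the parameters, and we do not use it. Mutually separated external parameters go back to Baisalov and Poizat \cite{BP}, and Ealy and Ma\v{r}\'ikov\'a \cite{EM} work with sequences of such parameters in the cut of a convex valuation ring. A tower of scales whose length is tied to dimension also occurs in the compact approximations of Gabrielov and Vorobjov \cite{GV}. Lemma~\ref{limit} is a weak form of the $o$-minimality of the residue field \cite[Theorem~A]{D}. Lemma~\ref{count} is a variation on \cite[(3.6), (3.7), (5.3)]{DL}; see also Tressl \cite{Tr} on independent cuts. We claim no novelty for these two lemmas, but we prove both. What is new is the reduction of Yin's theorem to them through \eqref{sandwich}.

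\section{Preliminaries}

From now on, ``definable'' refers to $\LT$ unless another language is named. If $\cN \preccurlyeq \cR$ and $a$ is a tuple from $\cR$, then $\cN\gen{a}$ is the definable closure of $\cN$ and $a$, and $\cN^+$ is the set of positive elements of $\cN$. We use the basic facts of $o$-minimality \cite{Dbook, PS}. In particular, definably closed subsets are elementary substructures, definable closure has the exchange property, and definable functions of one variable are piecewise continuous and monotone, so that the bounded ones have limits at $+\infty$.

\begin{rem}\label{hull}
If a subring of $\cR$ is closed under the continuous $\emptyset$-definable functions $f : \cR \to \cR$, then so is its convex hull. Indeed, $c \mapsto \max_{\abs{x} \leq \abs{c}} \abs{f(x)}$ is again such a function.
\end{rem}

\begin{defn}[Gap]
Let $\cN \preccurlyeq \cR$ and let $V$ be a $T$-convex subring of $\cR$. The \emph{gap} of $V$ over $\cN$ is
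\[
G(V/\cN) = \{ y \in \cR : c < y \text{ for all } c \in V \cap \cN, \text{ and } y < d \text{ for all } d \in \cN^+ \mi V \}.
\]
We allow $\cN \sub V$, in which case the second condition is vacuous.
\end{defn}

Gaps have three elementary properties.
\begin{itemize}
\item[(G1)] No element of $G(V/\cN)$ lies within distance $1$ of an element of $\cN$. This is because the gap is convex, disjoint from $\cN$, and stable under $y \mapsto y \pm 1$.
\item[(G2)] If an $\cN$-definable subset of $\cR$ contains a cofinal subset of $V \cap \cN$, then it contains $G(V/\cN)$. Indeed, one of its finitely many intervals contains such a cofinal subset, and the right endpoint of that interval is $+\infty$ or lies in $\cN^+ \mi V$.
\item[(G3)] If $\cN \preccurlyeq \cN' \preccurlyeq \cR$ and $\cN'$ is disjoint from $G(V/\cN)$, then $G(V/\cN') = G(V/\cN)$. For in this case $V \cap \cN$ is cofinal in $V \cap \cN'$, and $\cN^+ \mi V$ is coinitial in $(\cN')^+ \mi V$.
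\end{itemize}

The next lemma is proved by the standard device of passing to a field of germs.

\begin{lem}\label{limit}
Let $\cN \models T$ and let $W$ be either $\cN$ or a $T$-convex subring of $\cN$. Suppose that $f : \cN \to \cN$ is $\cN$-definable and $\abs{f} \leq w$ for some $w \in W$. Then there is an $e \in \cN$ such that $\{x \in W : \abs{f(x) - e} < 1\}$ is cofinal in $W$.
\end{lem}

\begin{proof}
If $W = \cN$, let $e$ be the limit of $f$ at $+\infty$. Otherwise $(\cN, W) \models \Tc$. Once we fix the formula defining $f$ and quantify over its parameters and over $w$, the assertion becomes an $\Lc$-sentence. Since $\Tc$ is complete, it suffices to prove the lemma in a single model.

So let $\cK \models T$, let $\cN = \cK\gen{\tau}$ with $\tau > \cK$, and let $W$ be the convex hull of $\cK$, which is $T$-convex by Remark~\ref{hull}. We may assume $w \in \cK$. Write $f(x) = F(x, \tau)$ with $F$ definable over $\cK$. A formula over $\cK$ holds of $\tau$ if and only if it holds of all large $r \in \cK$. Hence, for each $x \in \cK$, the limit $g(x) = \lim_{r \to +\infty} F(x, r)$ exists in $\cK$ and satisfies $\abs{g(x)} \leq w$ and $\abs{f(x) - g(x)} < 1/2$. The bounded function $g$ is definable in $\cK$, so it has a limit $e \in \cK$ at $+\infty$. Then $\abs{f(x) - e} < 1$ for all large $x \in \cK$, and these are cofinal in $W$.
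\end{proof}

\section{Approximating along a chain of $T$-convex subrings}

In the next two lemmas, $\cN \preccurlyeq \cR$ and $V_0, \ldots, V_n$ are $T$-convex subrings of $\cR$ whose traces $V_i \cap \cN$ are pairwise distinct.

\begin{lem}\label{count}
For every $a \in \cR^n$, there is an $i$ such that $\cN\gen{a}$ is disjoint from $G(V_i/\cN)$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n = 1$, say $V_0 \cap \cN \subsetneq V_1 \cap \cN$, and suppose that $\cN\gen{a}$ contains both some $y \in G(V_0/\cN)$ and some $z \in G(V_1/\cN)$. As $z \notin \cN$, exchange gives $y = f(z)$ for some $\cN$-definable $f : \cR \to \cR$. Choose $w \in \cN^+$ with $w \in V_1 \mi V_0$. Then $0 < y < w$, so after truncating $f$ we may assume $\abs{f} \leq w$. By Lemma~\ref{limit} with $W = V_1 \cap \cN$, there is an $e \in \cN$ such that $\abs{f(x) - e} < 1$ on a cofinal subset of $V_1 \cap \cN$. By (G2), this inequality holds at $z$. Thus $\abs{y - e} < 1$, contrary to (G1).

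Let $n > 1$. By the case just treated, $\cN' = \cN\gen{a_1}$ meets at most one of the $n+1$ gaps. So, by (G3), at least $n$ of the rings have the same gap over $\cN'$ as over $\cN$. Their traces on $\cN'$ are still distinct. Apply the inductive hypothesis over $\cN'$ to $n$ such rings and the tuple $(a_2, \ldots, a_n)$.
\end{proof}

\begin{lem}\label{inter}
Suppose that $\cR$ is $\aleph_0$-saturated and $\cN$ is the definable closure of a finite set. Let $\phi(x_1, \ldots, x_n)$ be an $\Lc$-formula over $\cN$, and let $A_i$ be the set that it defines in $(\cR, V_i)$. Then there is an $\cN$-definable set $P$ with $\bigcap_i A_i \sub P \sub \bigcup_i A_i$.
\end{lem}

\begin{proof}
By Theorem~\ref{qe}, we may assume, without changing any $A_i$, that $\phi$ is a boolean combination of $\LT$-formulas over $\cN$ and finitely many formulas saying that $f_j(x)$ lies in the valuation ring, where each $f_j : \cR^n \to \cR$ is $\cN$-definable.

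Given $a \in \cR^n$, choose $i$ as in Lemma~\ref{count}. No $\abs{f_j(a)}$ lies in $G(V_i/\cN)$. So, for each $j$, the point $a$ satisfies an inequality of one of the two forms
\[
\abs{f_j(x)} \leq c_j \ \text{ with } c_j \in V_i \cap \cN, \qquad\quad \abs{f_j(x)} \geq d_j \ \text{ with } d_j \in \cN^+ \mi V_i.
\]
These inequalities cut out an $\cN$-definable set $D \ni a$ on which each condition $f_j(x) \in V_i$ has a constant truth value. Therefore $A_i \cap D$ is $\cN$-definable.

By saturation, finitely many such sets $D_1, \ldots, D_m$ cover $\cR^n$. Let $i(1), \ldots, i(m)$ be the corresponding indices. Then $P = \bigcup_k (A_{i(k)} \cap D_k)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scale}]
The inclusions in \eqref{approx} are first-order, so we may pass to an elementary extension of $(\cR, \OO)$ and assume that it is $\aleph_0$-saturated. Let $V_0$ be the convex hull of $\OO_\cS$, let $V_i$ be the convex hull of $\gen{t_{i-1}}$ for $0 < i < n$, and let $V_n = \OO$. By hypothesis,
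\[
V_i < t_i \in V_{i+1} \quad \text{for } 0 \leq i < n.
\]
Together with Remark~\ref{hull}, this shows that the $V_i$ form an increasing chain of $T$-convex subrings with distinct traces on $\cN = \gen{p, t_0, \ldots, t_{n-1}}$. Apply Lemma~\ref{inter} to a formula $\phi$ over $p$ that defines $A$, and let $A_i$ and $P$ be the resulting sets.

Since $\OO_\cS \sub V_i \sub \OO$, we have $V_i \cap \cS = \OO_\cS$. Hence $(\cS, \OO_\cS) \preccurlyeq (\cR, V_i)$ for every $i$, by Theorem~\ref{qe}. Now let $B$ be $\cS$-definable. The inclusion $B \sub A$ is expressed by an $\Lc$-sentence over $\cS$. If it is true in $(\cR, \OO)$, then it is true in every $(\cR, V_i)$, and so $B \sub \bigcap_i A_i \sub P$. In the same way, $A \sub B$ implies $P \sub \bigcup_i A_i \sub B$.
\end{proof}

\section{Proof of the main theorem}

It remains to express the parameters $t_i$ as functions of a single one.

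\begin{hyp}\label{prog}
Let $T = T_0 \sub T_1 \sub \ldots$ be complete $o$-minimal theories in increasing languages $\mathcal{L}_{T_i}$, and let $T_\flat$ be their union, which is again $o$-minimal. Let $(\cR, \OO)$ be a sufficiently saturated model of $(T_\flat)_{\mathrm{convex}}$ and $(\cS, \OO_\cS)$ a small elementary substructure. For each $i$, let $\zeta_i : \cR \to \cR$ be $\mathcal{L}_{T_i}$-definable without parameters and strictly increasing on $\cR^+$. For $i > 0$, assume that $\zeta_i$ eventually exceeds each $\mathcal{L}_{T_{i-1}}$-definable function at $+\infty$.
\end{hyp}

This holds for every power progression $(T_i)_i$ with a growth representative $(\zeta_i)_i$ in the sense of \cite[Hypothesis~3.1, Definition~3.3]{Yin}. We do not need the further conditions imposed there on power-boundedness and fields of exponents. The symbols $\LT$, $\Lc$ and $\gen{\,\cdot\,}$ continue to refer to $T = T_0$.

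\begin{defn}[Approximation]\label{def:app}
Call $u \in \cR$ a \emph{small unit} if $\MM < u < \cS^+ \mi \MM$, that is, if $\OO_\cS < 1/u \in \OO$. A \emph{$T_k$-approximation} of $A \sub \cR^n$ is a set $P \sub \cR^n \times \cR^+$, $\mathcal{L}_{T_k}$-definable over $\cS$, such that
\begin{itemize}
\item for every $b \in \cR^+$, the fiber $P_b$ is $\LT$-definable over $\cS$ and the elements $\zeta_i(1/b)$;
\item for every small unit $u$, the fiber $P_u$ is an approximant of $A$.
\end{itemize}
\end{defn}

\begin{rem}\label{compare}
This is \cite[Definition~3.4]{Yin}, up to three points of formulation.

(1) That paper uses the two-sorted language $\mathcal{L}_{T\mathrm{RV}}$ of \cite[\S~2]{YinE}. The second sort $\cR^\times/(1 + \MM)$, with all its structure, is interpretable without parameters in the $\Lc$-structure $(\cR, \OO)$, and the base structure there is generated by its field sort. So the definable subsets of $\cR^n$ are the same.

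(2) The parameters of $P_b$ are written there as $\zeta_i(b)$. Since $u$ is small and the growth of $\zeta_i$ is prescribed only at $+\infty$, these functions have to be evaluated at $1/b$, as they are in the construction \cite[(3.1)]{Yin}. For power functions $\zeta_i$ the two conventions agree, because $\zeta_i(1/b) = 1/\zeta_i(b)$. For arbitrary $\zeta_i$ the theorem would be false without this correction; see Example~\ref{two}.

(3) All fibers are required there to be nonempty. This is impossible for $A = \emptyset$. If $A \neq \emptyset$, then every approximant contains the nonempty set $A \cap \cS^n$, and we can meet the requirement by replacing each empty fiber with $\{0\}^n$.
\end{rem}

\begin{thm}[{\cite[Theorem~4.4]{Yin}}]\label{main}
Under Hypothesis~\ref{prog}, each $A \sub \cR^n$ that is $\Lc$-definable over $\cS$ has a $T_{n-1}$-approximation. It can be defined over any finite tuple $p$ from $\cS$ over which $A$ is defined.
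\end{thm}

\begin{proof}
Fix a small unit $u$. Put $t_0 = v = 1/u$, and $t_i = \zeta_i(v)$ for $0 < i < n$. We check the hypothesis of Theorem~\ref{scale}. By definition, $\OO_\cS < t_0 \in \OO$. The ring $\OO_\cS$ contains every element that is $\mathcal{L}_{T_\flat}$-definable without parameters, since constant functions are continuous. So $v$ satisfies every parameter-free $\mathcal{L}_{T_\flat}$-formula that holds near $+\infty$. Now let $0 < i < n$. Each element of $\gen{t_{i-1}}$ has the form $g(v)$, where $g$ is $\mathcal{L}_{T_{i-1}}$-definable without parameters. As $g < \zeta_i$ near $+\infty$, we get $g(v) < t_i$. Moreover, $\zeta_i$ agrees near $+\infty$ with a continuous function $\cR \to \cR$ that is $\mathcal{L}_{T_i}$-definable without parameters, so $t_i \in \OO$ by $T_\flat$-convexity.

Theorem~\ref{scale} now gives an $\LT$-formula $\psi$ such that $\psi(x, p, t_0, \ldots, t_{n-1})$ defines an approximant of $A$. Let
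\[
P = \bigl\{ (x, b) \in \cR^n \times \cR^+ : \psi\bigl(x, p, 1/b, \zeta_1(1/b), \ldots, \zeta_{n-1}(1/b)\bigr) \bigr\}.
\]
This set is $\mathcal{L}_{T_{n-1}}$-definable over $p$. Its fibers have the required parameters, because $1/b \in \gen{\zeta_0(1/b)}$, and $P_u$ is an approximant of $A$. Finally, all small units realize the same cut, and hence the same $\mathcal{L}_{T_\flat}$-type, over $\cS$. For $\cS$-definable $B$, the conditions $B \sub P_b$ and $P_b \sub B$ are $\mathcal{L}_{T_\flat}$-formulas in $b$ over $\cS$. So the fiber over every small unit is an approximant.
\end{proof}

\begin{rem}
The other formulations in \cite{Yin} follow. By the observation after \eqref{approx}, the set $A \cap \cS^n$ is the trace of a set that is $\LT$-definable over $p, \zeta_0(v), \ldots, \zeta_{n-1}(v)$; compare \cite[Theorem~1.2]{Yin}. A set definable in the full structure $(\cR, \OO)$ involves only the valuation ring and the symbols of some $\mathcal{L}_{T_k}$. Theorem~\ref{main} applies to it with $T_k, T_{k+1}, \ldots$ in place of $T_0, T_1, \ldots$, which gives \cite[Theorem~1.3]{Yin}.

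One can also treat finitely many subsets of $\cR^n$ at once. In the proof of Lemma~\ref{inter}, list the functions $f_j$ from all their defining formulas, and shrink the $D_k$ to a partition. The assignment $A \mapsto \bigcup_k (A_{i(k)} \cap D_k)$ then commutes with boolean operations on the algebra that these sets generate. In particular it preserves inclusions, which recovers the closing remark of \cite{Yin}.
\end{rem}

The last example is not part of the proof. It justifies Remark~\ref{compare}(2), and shows that for $n = 2$ the number of parameters in Theorem~\ref{scale} cannot in general be lowered. It extends the discussion of boxes in the introduction of \cite{Yin} to arbitrary approximants.

\begin{exam}\label{two}
Let $T = \RCF$, let $u = 1/v$ be a small unit, and let $\cN = \cS\gen{v}$. We claim that
\[
A = \{(x,y) \in \cR^2 : x \in \OO \text{ and } y > \OO\}
\]
has no $\cN$-definable approximant. Let $V$ be the convex hull of $\OO_\cS$ in $\cR$. The residue of $v$ is transcendental over the residue field of $\cS$. Hence $\cN$ has the same value group as $\cS$, and the extension of residue fields has transcendence degree $1$. It follows that $\cS^+ \mi \OO$ is coinitial in $\cN^+ \mi \OO$, and that the powers of any $x \in \cN^+ \mi V$ have no upper bound in $\OO \cap \cN$.

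Suppose that $P$ is an $\cN$-definable approximant. For all positive $c \in \OO_\cS$, all $d \in \cS^+ \mi \OO$ and all integers $k \geq 1$, condition \eqref{approx} gives
\[
[-c, c] \times [d, +\infty) \sub P \sub \{(x,y) : y \geq \abs{x}^k\}.
\]
Put $h(x) = \inf\{y : (x,y) \in P\}$, allowing the value $+\infty$. For $x \in \cN^+$ we then have $h(x) \in \OO$ if and only if $x \in V$. By the monotonicity theorem, $h$ is therefore finite, continuous and strictly increasing on some interval with one endpoint in $V \cap \cN^+$ and the other in $\cN^+ \mi V$. Thus $h$ maps $G(V/\cN)$, which is nonempty by saturation, into $G(\OO/\cN)$. As $v \in \OO \mi V$, this contradicts the case $n = 1$ of Lemma~\ref{count}.

Now take a power progression at $\RCF$ with power functions $\zeta_i$, and redefine each $\zeta_i$ to be the identity on $(0,1]$. The result is still a growth representative, but $\zeta_i(u) = u$ for all $i$. So no approximant of $A$ is definable over $\cS$ and the elements $\zeta_i(u)$.
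\end{exam}

\end{document}
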